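\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Real}{Re}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Zeros of the Structure Function Polynomials]
{The Zeros of the Structure Function Polynomials of the Log-Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Taylor coefficients of the structure function of the one-dimensional log-gas are polynomials in the inverse temperature. We prove that in every degree their zeros lie on the unit circle and interlace, as had been observed in low degrees.
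\end{abstract}

\maketitle

\section{Introduction}

Our subject is the circular $\beta$-ensemble, or log-gas; see \cite{FBook} for background. It consists of $N$ angles with joint density proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta$. Its structure function at unit density is
\begin{equation}\label{1.1}
S(\omega;\beta)=\lim \frac1N\,\bbE\Bigl|\sum_{j=1}^N e^{i\ell\theta_j}\Bigr|^2
\qquad N\to\infty,\quad \frac{2\pi\ell}{N}\to\omega
\end{equation}
Forrester, Jancovici, and McAnally \cite{FJM} studied the expansion
\begin{equation}\label{1.2}
\frac{\pi\beta}{\omega}\,S(\omega;\beta)=1+\sum_{n=1}^\infty p_n(\beta/2)\Bigl(\frac{\omega}{\pi\beta}\Bigr)^n
\qquad 0<\omega<\min(2\pi,\pi\beta)
\end{equation}
They conjectured that $p_n$ is a polynomial of degree $n$, computed $p_1,\dots,p_9$ on that assumption, and found numerically that all the zeros lie on the unit circle, $\partial\bbD$. Witte and Forrester \cite{WF} later approached \eqref{1.2} by loop equations, and Forrester \cite{F21} computed $p_{10}$. The zeros of these ten polynomials were also seen to interlace, and Forrester and Shen \cite{FS} met the same pattern in the circular Jacobi ensemble. We know of no published proof of either property beyond the computed cases. Our aim is to prove both for all $n$.

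Two $n$-point subsets of $\partial\bbD$ \emph{strictly interlace} if each of the $n$ open arcs cut out by one contains a point of the other. We also need polynomials $b_k(n)$ in a variable $w$. They vanish unless $1\le k\le n$, and $b_1(1)=1$. Here and below, a prime means that $n$ is replaced by $n+1$. With $j=n+1-k$, they are defined by
\begin{equation}\label{1.3}
n\,b_k'=j(j-1)\Bigl(b_{k+1}+\frac wk\,b_k\Bigr)+2j(k+w)b_k+(k-1)(k+w)b_{k-1}
\end{equation}

Our starting point is a formula for $p_n$.

\begin{proposition}\label{P1.1}
For all $\beta>0$ and $\omega$ as in \eqref{1.2}, the limit \eqref{1.1} exists, and \eqref{1.2} holds with
\[
p_n(x)=\frac{(-1)^n}{n!}\,(1+w)\,b_1(n)\Big|_{w=-x}
\]
The polynomial $b_1(n)$ is palindromic of degree $n-1$, with leading coefficient $n!$.
\end{proposition}

In particular, $q_n(x)=p_n(x)/(x-1)$ is a monic polynomial. The main result is

\begin{theorem}\label{T1.2}
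For every $n\ge1$, the $n$ zeros of $(x+1)q_n(x)$ are simple and lie on $\partial\bbD$, and they strictly interlace the $n$ zeros of $q_{n+1}(x)$.
\end{theorem}

\begin{corollary}\label{C1.3}
All zeros of $p_n$ lie on $\partial\bbD$. They are simple, except for a double zero at $1$ when $n$ is even. The coefficients in \eqref{1.2} are all positive if $\beta>2$, and they strictly alternate in sign if $\beta<2$.
\end{corollary}

\begin{example}
The recursion gives $q_2=x-1$, $q_3=x^2-\frac{11}6x+1$, and $q_4=(x-1)(x^2-\frac32x+1)$, in agreement with \cite{FJM}. \qed
\end{example}

The link to the circle is that $b_1(n)$ and $b_1(n+1)$ are, up to a factor $1-w$, paraorthogonal polynomials built from $b_2(n)$. So everything follows from

\begin{theorem}\label{T1.5}
For $n\ge2$, $b_2(n)$ has no zero in $\overline{\bbD}$.
\end{theorem}

Section~\ref{s2} contains the interlacing argument, and Section~\ref{s3} proves Proposition~\ref{P1.1}. In Section~\ref{s4}, we compare $b_k(n)$ with an explicit approximation, and in Section~\ref{s5}, we bound the error by induction on $n$. The induction uses a finite list of elementary inequalities in one real variable and a short numerical table. We give all the data needed to check them.

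\section{Paraorthogonal Pairs}\label{s2}

The following monotone phase argument is standard in the theory of paraorthogonal polynomials \cite{CMV,Gol,Sim}. The conclusion is of the type in Theorem~1.4(ii) of Simon \cite{Sim}.

\begin{proposition}\label{P2.1}
Let $n\ge2$. Let $E$ be a real polynomial of degree at most $n$ with no zero in $\overline{\bbD}$, and let $E^*(w)=w^nE(1/w)$. Then $E-E^*$ has $n$ simple zeros on $\partial\bbD$. The polynomial
\[
(n+1+2w)E-((n+1)w+2)E^*
\]
has $n+1$ simple zeros on $\partial\bbD$. One of them is $1$, and the others strictly interlace the zeros of $E-E^*$.
\end{proposition}

\begin{proof}
The functions $E^*/E$ and $((n+1)w+2)/(n+1+2w)$ are Blaschke products of degrees $n$ and $1$, equal to $1$ at $w=1$. As $w=e^{i\theta}$ runs around the circle, their arguments, $\psi$ and $\chi$, increase strictly from $0$ to $2\pi n$ and from $0$ to $2\pi$. The zeros of the two polynomials are the points where $\psi$, respectively $\psi+\chi$, lies in $2\pi\mathbb{Z}$. Define $\theta_l$ by $\psi(\theta_l)=2\pi l$, $0\le l\le n$. Since $0<\chi<2\pi$ on $(0,2\pi)$, the function $\psi+\chi$ takes the value $2\pi l$ in $(\theta_{l-1},\theta_l)$ for $l=1,\dots,n$. Together with $w=1$, this accounts for all the zeros.
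\end{proof}

\section{Jack Measures and the Recursion}\label{s3}

In this section, $w=-\beta/2$ and $h=1+w$. The box in row $r$ and column $s$ of a Young diagram has content $c=s-1+(r-1)w$. We write $[z]_\lambda=\prod_{\square\in\lambda}(z+c)$. For $|\lambda|=n\ge1$, let
\[
\mu_n(\lambda)=\frac{-nw\prod_{\square\neq(1,1)}c^2}{\prod_\square(a+1-wl)(a-w(l+1))}
\]
where $a$ and $l$ are the arm and leg of the box. These are degenerate $z$-measures in the sense of \cite{BO}. We use three known facts about Jack polynomials with parameter $2/\beta$.

First, by Jiang and Matsumoto \cite[Proposition~3]{JM}, for $\ell\le N$,
\begin{equation}\label{3.1}
\frac{\beta}{2\ell}\,\bbE\Bigl|\sum_j e^{i\ell\theta_j}\Bigr|^2
=\sum_{|\lambda|=\ell}\mu_\ell(\lambda)\,\frac{[\beta N/2]_\lambda}{[\beta N/2+h]_\lambda}
\end{equation}

Second, Kerov \cite{Ker} showed that there are probability distributions, $\pi^\uparrow_\lambda$ on the addable boxes and $\pi^\downarrow_\lambda$ on the removable boxes, with
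\begin{align}
\Gamma_\lambda(z)&:=\frac1z\prod_{\square\in\lambda}\frac{(z-c)(z-c-h)}{(z-c-1)(z-c-w)}=\sum\frac{\pi_\lambda^\uparrow(\square)}{z-c}\label{3.2}\\
\frac1{\Gamma_\lambda(z)}&=z+w|\lambda|\sum\frac{\pi^\downarrow_\lambda(\square)}{z-c-h}\label{3.3}
\end{align}
and that they are the transition and cotransition probabilities of the Jack--Plancherel measure. That measure is $\mu_n(\lambda)(-w)^{n-1}(n-1)!/\prod_{\square\neq(1,1)}c^2$. So for $\lambda=\nu+\square$ and $|\nu|=n$,
\begin{equation}\label{3.4}
\mu_{n+1}(\lambda)\,\pi_\lambda^\downarrow(\square)=\mu_n(\nu)\,\frac{c^2\,\pi^\uparrow_\nu(\square)}{-nw}
\end{equation}
By \eqref{3.2}, $c$ has mean $0$ and variance $-nw$ under $\pi_\nu^\uparrow$. Thus each $\mu_n$ is a probability measure, and $\pi^\downarrow$ maps $\mu_{n+1}$ to $\mu_n$.

Third, the generalized binomial coefficient $\binom\lambda\nu$ is $\binom{|\lambda|}{|\nu|}$ times the probability that the chain $\pi^\downarrow$, started at $\lambda$, visits $\nu$ \cite{OO}. Moreover,
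\begin{equation}\label{3.5}
\frac{[z-h]_\lambda}{[z]_\lambda}=\sum_\nu(-1)^{|\nu|}\binom\lambda\nu\frac{[h]_\nu}{[z]_\nu}
\end{equation}
This is Kummer's transformation of the Jack function ${}_1F_1$, written coefficientwise; see \cite[Chapters~12 and 13]{FBook}.

\begin{proof}[Proof of Proposition~\ref{P1.1}]
Let $\langle\varphi\rangle_n=\sum_\lambda\mu_n(\lambda)[h]_\lambda\varphi(\lambda)$ and $F_n=\langle1\rangle_n$. In the right side of \eqref{3.1}, replace $\beta N/2$ by $\ell/y$. The result is analytic in $|y|<\min(1,2/\beta)$. It is bounded on compact subsets, uniformly in $\ell$, since each of the $\ell$ factors is $1+O(1/\ell)$. By \eqref{3.4} and \eqref{3.5}, it equals
\[
1+\sum_{n=1}^\ell(-1)^n\binom\ell n\bigl\langle 1/[\ell/y+h]_\nu\bigr\rangle_n
\]
so its $n$th Taylor coefficient tends to $(-1)^nF_n/n!$. This proves \eqref{1.2} with $p_n(-w)=(-1)^nF_n/n!$. Transposing diagrams gives $F_n(w)=w^nF_n(1/w)$.

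To compute $F_n$, we use an observable familiar from the discrete loop equations of Nekrasov \cite{Nek}. Let
\[
Q_\lambda(z)=\prod_{\square\in\lambda}\frac{z-c-w}{z-c}\qquad\qquad t_n(z)=\frac zn\,\langle Q(z-1)-Q(z)\rangle_n
\]
Then $z\Gamma_\lambda(z)Q_\lambda(z)=Q_\lambda(z-1)$. If $\lambda=\nu+\square$, we also have $Q_\lambda(z-1)/(z-c-h)=Q_\nu(z-1)/(z-1-c)$. Hence \eqref{3.3}, \eqref{3.4}, and \eqref{3.2}, in that order, give
\begin{align*}
t_{n+1}(z)&=\frac1n\Bigl\langle Q(z-1)\sum\frac{c^2(c+h)\,\pi^\uparrow(\square)}{z-1-c}\Bigr\rangle_n\\
&=(z+w)\,t_n(z-1)+w\langle Q(z-1)\rangle_n
\end{align*}
Let $\phi_k=1/((z-1)\cdots(z-k))$ and $\phi_0=1$. Then
\begin{gather*}
\phi_k(z)-\phi_k(z+1)=k\phi_k(z)/z\\
(z+w)\phi_k(z-1)=\phi_{k-1}+(2k+w)\phi_k+k(k+1+w)\phi_{k+1}
\end{gather*}
Suppose that $t_n=-wh\sum_{k=1}^ns_k\phi_k$, as is true for $n=1$ with $s_1=1$. Letting $z\to\infty$ shows that $F_n=hs_1$. The first identity gives $\langle Q(z-1)\rangle_n=F_n-nwh\sum s_k\phi_k/k$. By the second, $t_{n+1}$ has the same form, with
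\[
s_k'=s_{k+1}+(2k+w+nw/k)s_k+(k-1)(k+w)s_{k-1}
\]
This is \eqref{1.3} for $b_k=s_k(n-k)!/(n-1)!$, so $F_n=hb_1(n)$. Finally, \eqref{1.3} gives $b_k(n)=n!$ at $w=0$, and the symmetry of $F_n$ gives the remaining claims.
\end{proof}

Let $b_2^*=w^nb_2(1/w)$. The case $k=1$ of \eqref{1.3} and its reversal are
\[
(n-1)b_2=b_1'-((n+1)w+2)b_1\qquad (n-1)b_2^*=b_1'-(n+1+2w)b_1
\]
Therefore $\deg b_2\le n-1$, and
\begin{align}
(1-w)\,b_1&=b_2-b_2^*\label{3.6}\\
(1-w)\,b_1'&=(n+1+2w)\,b_2-((n+1)w+2)\,b_2^*\label{3.7}
\end{align}

\section{The Error Equations}\label{s4}

From now on, $c=\Real w$ and $m=n-k$. We set
\begin{gather*}
W=w(1+2w)\qquad \kappa=\frac{2(2+2w+w^2)}{2-w}\qquad a_k=\frac1{(k-w)(k-1-w)}\\
\Lambda_k=\frac{k^2(k+1+w)}{k-w}=k(k+1+2w)+\frac{Wk}{k-w}\qquad(k\ge2)\\
e_k=m(m-1)\frac wk+2m\Bigl(k+w+\frac wk\Bigr)
\end{gather*}
Since $b_n(n)=(2+w)\cdots(n+w)$, the functions
\[
f_k=\frac{b_k}{b_n}\prod_{l=\max(k,2)}^{n-1}\Bigl(1-\frac wl\Bigr)
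\]
are analytic on $\overline{\bbD}$, and $f_n=1$. Our approximation to $f_k$, for $k\ge2$, is
\[
\hat f_k=1+(n-k)\hat\eps\qquad\qquad\hat\eps=-\frac{W}{(n-1)(n+w)}
\]
Note that $|\hat f_2-1|\le3/(n+2)$ on $\overline{\bbD}$. We measure the error by
\begin{gather*}
v_k=\frac{\Lambda_k}W(f_k-f_{k+1}-\hat\eps)\qquad\qquad \xi=\frac{(2+w)f_1-\kappa\hat f_2}W\\
U_k=f_k-\hat f_k=\sum_{l=k}^{n-1}\frac W{\Lambda_l}\,v_l
\end{gather*}

\begin{lemma}\label{L4.1}
Let $n\ge3$ and $\sigma_k=(1-\frac w{k+1})\Lambda_k/\Lambda_{k+1}$. Then $v_{n-1}=0$, and for $3\le k\le n-1$,
\begin{align}
\Lambda_nv_k'&=m(m-1)\sigma_kv_{k+1}+e_kv_k+\Lambda_k(v_{k-1}+wa_kU_k+\rho_k)\label{4.1}\\
\Lambda_nv_2'&=(n-2)(n-3)\sigma_2v_3+e_2v_2+\Lambda_2(\xi-\kappa U_2/W+\rho_2)\label{4.2}\\
\xi'&=\frac n{\Lambda_n}\Bigl[((n+1)w+2)\,\xi+(n-1)\frac{2+w}WU_2\Bigr]+\rho_1\label{4.3}
\end{align}
Here, with $\Pi=n^2-n-w-(2n-1)w^2+2w^3$,
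\begin{align*}
\rho_k&=\frac{w}{(n-1)(n+w)}\Bigl[(a_k-a_n)\Pi-\frac{n(n+1)}{k(k+1)}+1\Bigr]\\
\rho_2&=\frac n{n-w}-\frac{(n-2)(6n+6+(n+15)w)}{6(n-1)(n+w)}\\
\rho_1&=\frac{Z}{(2-w)\,n(n-1)(n+w)(n+1+w)}\\
Z&=(n-1)w(n-w)(n^2-n+w-2(n-2)w^2)\\
&\qquad-4(n-2)(2+2w+w^2)(n-w^2)
\end{align*}
\end{lemma}

\begin{proof}
Put $\Lambda_1=2+w$. Then \eqref{1.3} becomes $\Lambda_nf_1'=n(n-1)f_2+n((n+1)w+2)f_1$ and, for $k\ge2$,
\[
\Lambda_nf_k'=(m+1)m\Bigl[\Bigl(1-\frac wk\Bigr)f_{k+1}+\frac wkf_k\Bigr]+2(m+1)(k+w)f_k+\Lambda_{k-1}f_{k-1}
\]
Subtracting consecutive equations, we find that $\eps_k=f_k-f_{k+1}$ obeys
\[
\Lambda_n\eps_k'=m(m-1)\Bigl(1-\frac w{k+1}\Bigr)\eps_{k+1}+e_k\eps_k+\Lambda_{k-1}\eps_{k-1}+wWa_kf_k
\]
for $3\le k\le n$. For $k=2$, the last two terms are replaced by $(2+w)f_1-\kappa f_2$. We have $\eps_2=\hat\eps$ at $n=3$, and $\Lambda_n\hat\eps'=-Wn/(n-w)=\Lambda_{n-1}\hat\eps+wWa_n$. So the case $k=n$ gives $v_{n-1}=0$ by induction. For $k\ge3$, the coefficients of the three $\eps$'s add up to
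\[
\Lambda_{n-1}+wW(n-w)\frac{m}{(k-1-w)}\,a_n+w\Bigl(\frac{n(n+1)}{k(k+1)}-1\Bigr)
\]
Substituting $\eps_k=\hat\eps+Wv_k/\Lambda_k$ and $f_k=\hat f_k+U_k$ now gives \eqref{4.1}--\eqref{4.3}.
\end{proof}

In the rest of this section, $|w|=1$ and $n\ge6$.

\begin{lemma}\label{L4.2}
For $k\ge4$, and with $a_k(1)$ the value at $w=1$,
\begin{gather}
|\rho_k|\le\frac{(a_k(1)-a_n(1))(n^2+n+2)-\frac{n(n+1)}{k(k+1)}+1}{(n-1)|n+w|}\label{4.4}\\
|\rho_4|\le\frac{0.13(n+1)}{|n+w|}\qquad|\rho_3|\le\frac{(n-3)(5n-4)}{12(n-1)|n+w|}\qquad|\rho_2|\le\frac13\notag\\
|\rho_1|\le\frac{n^4-5n^3+31n+215}{n(n-1)|n+w|\,|n+1+w|}\notag
\end{gather}
\end{lemma}

\begin{proof}
We bound power series by the $\ell^1$ norms of their coefficients. The series $a_k-a_n$ has nonnegative coefficients, and the bracket in $\rho_k$ has a positive constant term. This gives \eqref{4.4}, and hence the bound on $\rho_4$.

For $k=3$, we have
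\begin{gather*}
(a_3-a_n)\Pi=(n-3)(n-6)(a_3-a_n)+(n-3)a_nJ\\
J=\frac{(4n-9+(2n-5)w-2w^2)(n+2-2w)}{3-w}
\end{gather*}
The only negative coefficient of $J$ is that of $w^2$ for $n=6,7$, and $J/(n-w)$ has none. So the bracket in $\rho_3$ is bounded by its value at $1$.

Next, with $\tau_0=(n-2)(n^2+9n-6)/(6n(n-1))\in[1,\frac{n+8}6-\frac2n]$,
\[
\rho_2=\frac2{n(n-1)}-w\,\frac{(\tau_0-1)n-(\tau_0+1)w}{n^2-w^2}
\]
Thus $|\rho_2|\le\frac{n+8}{6(n-1)}-\frac1{n+1}<\frac13$.

Finally, write $Z=\sum_{l=0}^4z_lw^l$. The $j$th coefficient of $Z/(2-w)$ is $2^{-j-1}\sum_{l\le j}2^lz_l$. It equals $-4n(n-2)$ for $j=0$ and is positive for $j=1,2$. For $j\ge3$, it is positive if $n\ge11$. For $6\le n\le10$, the negative coefficients with $j\ge3$ have total modulus at most $125$. So the $\ell^1$ norm is at most $Z(1)+8n(n-2)+250$, which is the stated numerator.
\end{proof}

Let $M_k=|\Lambda_k|$ and $d_k=2-\frac2k-\frac1{k^2(k+1)}$. Let $b(c)$ be $\frac45c(1+2c)$ for $c\ge\frac12$, be $-\frac12$ for $|c|<\frac12$, and be $0$ for $c\le-\frac12$.

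\begin{lemma}\label{L4.3}
\begin{enumerate}
\item[(a)] $M_k$ and $M_k/M_l$, for $2\le k<l$, increase with $c$.
\item[(b)] $2|k+w+w/k|\le2(k+1+c)-d_k$.
\item[(c)] For $k\ge5$, $|\sigma_k|\le1-1/k$ and $M_{k+1}-M_k\ge2(k+1+c)-\frac12$.
\item[(d)] $M_n\ge n(n+1+2c)+b(c)$.
\item[(e)] For $k=2,3,4$,
\[
M_n-|e_k|\ge m(m-1)(1-1/k)+md_k+(1-2^{-k})M_k
\]
If $k=2$ and $c\ge\frac12$, this also holds with $e_2-\kappa$ in place of $e_2$ and $\frac43M_2$ in place of $\frac34M_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_\pm(y)=y/(y^2+1\pm2yc)$. These decrease in $y>1$, and $\partial_c\log M_k=H_+(k+1)+H_-(k)$. This proves (a). For (b), use $2u\le u^2/(k+1)+k+1$ with $u=|k+w+w/k|$.

For (c), $H_\pm(y)-H_\pm(y+1)$ is largest when $\pm c=-1$, so
\begin{align*}
\partial_c\log|\sigma_k|&=H_+(k+1)-H_+(k+2)+H_-(k)-2H_-(k+1)\\
&\le\frac k{(k-1)^2}-\frac{k+2}{(k+1)^2}-\frac{k+1}{(k+2)^2}<0
\end{align*}
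Hence $|\sigma_k|\le k^3(k+2)^2/(k+1)^5\le1-1/k$. Projecting $\Lambda_{k+1}-\Lambda_k=2(k+1+w)-wWa_{k+1}$ on the direction of $\Lambda_k$ gives
\[
M_{k+1}-M_k\ge2|k+1+w|\sqrt{1-k^{-2}}-\frac3{k(k-1)}
\]
which implies the second claim.

For (d), let $a=1+2c$. Then
\[
M_n^2-n^2(n+a)^2=\frac{n^2a\,[2cn^2+2(ca-1)n-a]}{|n-w|^2}
\]
If $c\le-\frac12$, this is nonnegative. If $|c|<\frac12$, it is at least $-n^2(n^2/4+2.2n+4)/(n^2-n+1)\ge-n^2+\frac14$. If $c\ge\frac12$, it is at least $2ca\,n^4(1-2n^{-2})/|n-w|^2$. This suffices, because $b=b(c)$ obeys $(2n(n+a)b+b^2)|n-w|^2\le2bn^4(1+1/n)$.

For (e), note that $n(n+1+2c)=m(m-1)+2m(k+1+c)+k(k+1+2c)$. For the last claim, split $2m=2(m-4)+8$ in $e_2$. By (b) and (d), (e) then reduces to the one-variable inequalities
\begin{gather*}
k(k+1+2c)+b(c)\ge(1-2^{-k})M_k\qquad(k=2,3,4)\\
\frac{79}3+12c+b(c)-\Bigl(392c+462-\frac{530}{5-4c}\Bigr)^{1/2}\ge\frac{16}3\Bigl(\frac{10+6c}{5-4c}\Bigr)^{1/2}\qquad(c\ge\tfrac12)
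\end{gather*}
The square root on the left is $|16+12w-\kappa|$. These inequalities are elementary.
\end{proof}

\section{Zeros of $b_2(n)$ and of $p_n$}\label{s5}

Let $|w|=1$. We will prove, for all $n\ge6$, that
\begin{equation}\label{5.1}
|v_k|\le R_k\qquad(2\le k\le n-1)
\end{equation}
For $k\ge4$, the bounds are
\begin{gather*}
R_k=(n-1-k)\,g_n\qquad g_n=\frac{G_n}{P_n}\\
G_n=22-\frac{84}n\qquad P_n=\frac{(n-1)^2(n+1)}{n-2}
\end{gather*}
Note that $P_n$ is the value of $M_{n-1}$ at $w=1$. The bounds $R_2$ and $R_3$ will depend on the arc in which $w$ lies.

Table~\ref{t1} lists constants with
\[
\frac{|W|}{M_2}\le A_2\qquad\frac{|W|}{M_3}\le A_3\qquad\frac{|W|}{M_k}\le\frac{3\tau}{(k+1)(k+2)}\quad(k\ge4)
\]
and with $\Real\hat f_2\ge1-\zeta$. For the third bound, $(k+1)(k+2)|W|/3M_k$ is $1-k^{-2}$ times a quantity that decreases in $k$ by Lemma~\ref{L4.3}(a), and that quantity is at most $\tau$ at $k=10$. So only $k\le9$ has to be checked. The bound on $\Real\hat f_2$ comes from
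\[
\Real\hat f_2=1-\frac{n-2}{n-1}\cdot\frac{n(4c^2+c-2)+1+2c}{|n+w|^2}
\]

\begin{table}[ht]
\begin{tabular}{c|ccccc}
$c$&$[\frac78,1]$&$[\frac34,\frac78]$&$[\frac12,\frac34]$&$[-\frac45,\frac12]$&$[-1,-\frac45]$\\[2pt]\hline
$A_2$&.229&.263&.318&.434&.422\\
$A_3$&.145&.154&.170&.195&.177\\
$\tau$&1&1.014&1.072&1.132&.96\\
$\zeta$&$3/(n+2)$&$2/n$&$1.04/n$&0&$1.04/n$
\end{tabular}
\medskip
\caption{}\label{t1}
\end{table}

Thus \eqref{5.1} implies $|U_4|\le\tau T_n$, $|U_3|\le Y_3$, and $|U_2|\le Y_2$, where
\[
T_n=3g_n\sum_{l=6}^n\Bigl(\frac15-\frac1l\Bigr)\qquad Y_3=A_3R_3+\tau T_n\qquad Y_2=A_2R_2+Y_3
\]
We have $R_4\le0.682$ and $T_n\le0.215$ for all $n$. (The maxima are at $n=14$ and $n=22$. For $n\ge60$, already $3g_n(n-5)/5<0.2$.)

\begin{lemma}\label{L5.1}
If \eqref{5.1} holds for some $n\ge6$, then $|v_k'|\le R_k'$ for $5\le k\le n$.
\end{lemma}

\begin{proof}
The case $k=n$ is in Lemma~\ref{L4.1}. Let $k\le n-1$, so that $R_k'=mg_{n+1}$. Lemma~\ref{L4.3}(c) gives
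\[
M_{n-1}\ge M_k+2(m-1)(k+1+c)+(m-1)(m-2)-\tfrac12(m-1)
\]
Also $d_k-\frac1k-\frac12\ge0.89$. So \eqref{4.1} and Lemma~\ref{L4.3}(b),(c) yield
\[
\frac{M_n|v_k'|}{mg_n}\le M_{n-1}-0.89(m-1)+\frac{M_k(|a_kU_k|+|\rho_k|)}{mg_n}
\]
Write $M_k(1)$ for the value at $w=1$. By Lemma~\ref{L4.3}(a), $M_ng_{n+1}/g_n\ge M_{n-1}G_{n+1}/G_n$ and $M_k/M_k(1)\le M_{n-1}/P_n\le1$. It therefore suffices to show that
\begin{equation}\label{5.2}
G_{n+1}-G_n+0.89(m-1)g_n\ge\frac{M_k(1)}m(|a_kU_k|+|\rho_k|)
\end{equation}

Let $s=k^2(k+2)/((k-1)^2(k-2))$ and $t=k(k+2)/(k^2-1)>1$. The quantities $s$ and $(k-1)(s-t)$ decrease in $k$, so they are at most $175/48$ and $35/4$. We have $M_k(1)|a_k|\le s$ and $|U_k|\le0.081\,m(m-1)g_n/2$. Hence the term with $U_k$ in \eqref{5.2} is at most $0.15(m-1)g_n$. By \eqref{4.4},
\begin{align*}
\frac{(n-1)^2M_k(1)|\rho_k|}m&\le(s-t)(n+k-3)-4t+\frac{4sn(n+k-3)}{(n-1)(n-2)}\\
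&\le17.5+2.2(m-1)-4+35
\end{align*}
On the other hand, $(n-1)^2(G_{n+1}-G_n)\ge50$ and $0.74(n-1)^2g_n>3$. This proves \eqref{5.2}.
\end{proof}

For $k=2,3,4$, we use three ranges $c_0\le c\le c_1$, called I, II, and III. On each, $A_2$, $A_3$, and $\tau$ denote the largest relevant entries of Table~\ref{t1}, and $\bar M_k$ is the value of $M_k$ at $c=c_1$. Table~\ref{t2} lists constants with
\begin{gather*}
|\sigma_k|\le\gamma_k\qquad|a_3|\le\alpha\qquad\Bigl|\frac\kappa W\Bigr|\le K\qquad\frac{n|(n+1)w+2|}{M_n}\le q\\
\frac{1+|2-w|^{-1}}{|1-w|}\le B\qquad|\hat f_2|\le C
\end{gather*}
The bound $q$ follows from Lemma~\ref{L4.3}(d). In range II, $C$ is valid, and is used, only for $n\ge13$.

\begin{table}[ht]
\begin{tabular}{c|c|cccccccc}
&$[c_0,c_1]$&$\gamma_2$&$\gamma_3$&$\gamma_4$&$\alpha$&$K$&$q$&$B$&$C$\\\hline
I&$[7/8,1]$&.475&.54&.60&.5&$10/3$&1&&\\
II&$[1/2,7/8]$&.475&.57&.64&.375&2.61&1.011&3.64&1.05\\
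III&$[-1,1/2]$&.54&$2/3$&.75&.22&&&1.58&$1+\frac3{n+2}$
\end{tabular}
\medskip
\caption{}\label{t2}
\end{table}

There are two ways to control the source term in \eqref{4.2}. In range I, and in range II for $n\le12$, we carry along a bound $|\xi|\le X$. By \eqref{4.3} and Lemma~\ref{L4.2}, it propagates if
\begin{equation}\label{5.3}
X'\ge qX+\frac{(n-1)Y_2}{n+1+2c_0}+\frac{n^4-5n^3+31n+215}{n(n-1)(n+c_0)(n+1+c_0)}
\end{equation}
In these cases, we write $U_2=Wv_2/\Lambda_2+U_3$ in \eqref{4.2}, which replaces $e_2$ by $e_2-\kappa$, and we set
\[
S_2=X+KY_3+\tfrac13-\tfrac43R_2
\]
In the remaining cases, we use \eqref{3.6}. It gives $|(1-w)f_1-f_2|=|f_2|$, so
\[
\Bigl|\xi-\frac{\kappa U_2}W\Bigr|=\Bigl|\frac{(2+w)((1-w)f_1-f_2)}{(1-w)W}+wa_2f_2\Bigr|\le B|f_2|
\]
and we set
\[
S_2=B(C+Y_2)+\tfrac13-\tfrac34R_2
\]
In all cases, let
\begin{align*}
S_3&=R_2+\alpha Y_3+\frac{(n-3)(5n-4)}{12(n-1)(n+c_0)}-\frac78R_3\\
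S_4&=R_3+\frac{\tau T_n}6+\frac{0.13(n+1)}{n+c_0}-\frac{15}{16}R_4\\
L_k&=m(m-1)\Bigl[\Bigl(1-\frac1k\Bigr)R_k-\gamma_kR_{k+1}\Bigr]+md_kR_k
\end{align*}
By Lemmas~\ref{L4.1}, \ref{L4.2}, and \ref{L4.3}(e), the induction hypothesis implies
\[
M_n|v_k'|\le M_nR_k-L_k+M_kS_k\qquad(k=2,3,4)
\]
So $|v_k'|\le R_k'$ throughout the range, provided that
\begin{equation}\label{5.4}
L_k\ge0\qquad\text{and}\qquad\bar M_n(R_k'-R_k)+L_k\ge\bar M_k\max(S_k,0)
\end{equation}
Indeed, if $R_k'\ge R_k$, use $M_n/\bar M_n\ge M_k/\bar M_k$ and $M_k\le\bar M_k$. Otherwise, use $M_n\le\bar M_n$ and $M_k\le\bar M_k$. Conditions \eqref{5.3} and \eqref{5.4} no longer involve $w$.

\begin{table}[ht]
\begin{tabular}{c|ccc|ccc|cc}
&\multicolumn{3}{c|}{I}&\multicolumn{3}{c|}{II}&\multicolumn{2}{c}{III}\\
$n$&$X$&$R_2$&$R_3$&$X$&$R_2$&$R_3$&$R_2$&$R_3$\\\hline
6&1.08&.53&.33&1.08&.53&.33&.53&.33\\
7&1.57&.74&.48&1.67&.69&.47&.92&.46\\
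8&2.13&.95&.61&2.35&.87&.58&1.13&.62\\
9&2.79&1.15&.72&3.15&1.06&.67&1.25&.73\\
10&3.56&1.33&.81&4.08&1.24&.75&1.30&.80\\
11&4.43&1.50&.87&5.14&1.40&.81&1.31&.84\\
12&5.40&1.65&.90&6.32&1.55&.84&1.31&.84\\
13&6.45&1.77&.92&&1.68&.86&1.31&.84\\
14&7.57&1.87&.92&&1.75&.86&1.31&.84\\
15&8.75&1.95&.92&&1.75&.86&1.31&.84\\
16&9.98&2.01&.92&&1.75&.86&1.31&.84\\
17&11.26&2.05&.92&&1.75&.86&1.31&.84\\
$\ge18$&$\frac{n(n-2)}{25}+1.3$&2.16&.92&&1.75&.86&1.31&.84
\end{tabular}
\medskip
\caption{}\label{t3}
\end{table}

\begin{proposition}\label{P5.2}
With $R_2$ and $R_3$ as in Table~\ref{t3}, \eqref{5.1} holds for all $n\ge6$.
\end{proposition}

\begin{proof}
At $n=6$, \eqref{1.3} gives $v_5=0$ and
\begin{align*}
v_4&=-\frac{8(5+9w-6w^2)}{25(4-w)(6+w)}\\
v_3&=-\frac{3(300+685w-80w^2-247w^3+38w^4)}{100(3-w)(5+w)(6+w)}\\
v_2&=-\frac{1980+5889w+3230w^2-2203w^3-1973w^4+898w^5-93w^6}{75(2-w)(4+w)(5+w)(6+w)}\\
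\xi&=-\frac{V}{10(2-w)(3+w)(4+w)(5+w)(6+w)}
\end{align*}
where
\begin{multline*}
V=1920+3480w+4520w^2+2224w^3-2823w^4\\-2009w^5+1673w^6-391w^7+30w^8
\end{multline*}
Their squared moduli are rational functions of $c\in[-1,1]$. One checks that $|v_4|\le0.182<g_6$, $|v_3|\le0.33$, $|v_2|\le0.53$, and $|\xi|\le1.08$. By Lemma~\ref{L5.1}, it remains to verify \eqref{5.3} and \eqref{5.4}.

For $6\le n\le23$, this is a substitution. For example, take range I and $n=10$. Then $T_{10}=0.1298$, $Y_3=0.2473$, and $Y_2=0.5518$ to four places. Condition \eqref{5.3} asks for $X'\ge4.425$. The cases $k=2,3$ of \eqref{5.4} ask for $R_2'\ge1.493$ and $R_3'\ge0.861$. For $k=4$, the two sides are about $33.5$ and $30.8$ after adding $30R_4$ to each.

Let $n\ge24$. Replace $T_n$ by $0.215$. In $L_3$, replace $R_4$ by $0.682$, and in $S_3$, replace the fraction by $5/12$. Then $R_2$ and $R_3$ are constant, and $L_2$, $L_3$ are increasing quadratics in $m$. The cases $k=2,3$ of \eqref{5.4} hold at $n=24$, and they persist because $S_2$ and $S_3$ do not increase. The one exception is $k=2$ in range I, where $X$ grows. There the condition follows from
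\[
X=0.04m^2+0.08m+1.3\le0.0401m^2+0.083m+1.38
\]
Condition \eqref{5.3} holds since $X'-X\ge1.88>Y_2+1$.

For $k=4$, the bounds $P_n\ge n^2+n$ and $P_{n+1}-P_n\le2n+2$ give
\[
\bar M_n(R_4'-R_4)\ge-(n^2-9n-10)g_n
\]
while
\[
L_4=(n-4)(n-5)g_n\bigl[2.2375+(\tfrac34-\gamma_4)(n-6)\bigr]
\]
So the quantity $\bar M_n(R_4'-R_4)+L_4+\frac{15}{16}\bar M_4R_4$ is bounded below by a rational function of $n$. For $n\ge24$, this function exceeds $40$, $40$, and $26$ in ranges I, II, and III. The required values are less than $35$, $31$, and $25.3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.5}]
Let $n\ge6$. Table~\ref{t3} gives $Y_2<1-\zeta$ in each of the five columns of Table~\ref{t1}. For $n\le17$, this is a substitution. For $n\ge18$, the five values of $Y_2$ are less than
\[
0.844\qquad0.812\qquad0.934\qquad0.976\qquad0.909
\]
while those of $1-\zeta$ are at least $0.85$, $0.88$, $0.94$, $1$, and $0.94$. By Proposition~\ref{P5.2}, $|f_2-\hat f_2|<|\hat f_2|$ on $\partial\bbD$. Since $\hat f_2$ has no zero in $\overline{\bbD}$, Rouch\'e's theorem shows that $f_2$ has none, and so neither does $b_2(n)$.

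For $n=2,3,4,5$, the polynomial $b_2(n)/(2+w)$ is a constant multiple of
\[
1\qquad3+2w\qquad9+11w+4w^2\qquad60+101w+67w^2+18w^3
\]
The quadratic has nonreal zeros of modulus $3/2$. The Schur--Cohn step takes the cubic to $3276+4854w+2202w^2$, whose zeros are nonreal and lie outside $\overline{\bbD}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
The case $n=1$ is immediate, as $q_1=1$ and $q_2=x-1$. For $n\ge2$, Theorem~\ref{T1.5} lets us apply Proposition~\ref{P2.1} to $E=b_2(n)$. By \eqref{3.6} and \eqref{3.7}, the zeros of $(1-w)b_1(n)$ are simple, lie on $\partial\bbD$, and strictly interlace those of $b_1(n+1)$. Now set $w=-x$ and use Proposition~\ref{P1.1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1.3}]
A palindromic polynomial with simple zeros vanishes at $w=-1$ exactly when its degree is odd. So $q_n(1)=0$ exactly when $n$ is even. Since $p_n$ is monic of degree $n$ and has no real zeros other than $1$, it is positive on $(1,\infty)$ and has the sign $(-1)^n$ on $(0,1)$.
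\end{proof}

\end{document}
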